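# A short proof of the Ramsey theorem for alternating bilinear maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiao proved that, over any field, an alternating bilinear map on a space of dimension at least $st^4$ has a totally isotropic subspace of dimension $s$ or a complete subspace of dimension $t$. We give a half-page proof, with the smaller bound $(s+t-1)\binom t2$. It uses one extremal choice and the rank–nullity theorem, and it is the same for every field. A small variation gives the bound $(s+3)\binom t2$, which has the optimal order. The proof also extends directly to alternating multilinear maps.

## 1. Introduction

Throughout, $\mathbb F$ is an arbitrary field, and vector spaces are finite-dimensional over $\mathbb F$. Let $\phi:U\times U\to Z$ be an alternating bilinear map. Thus $\phi(u,u)=0$, and hence $\phi(u,v)=-\phi(v,u)$. For subspaces $X,Y\le U$, write $\phi(X,Y)$ for the span of all $\phi(x,y)$ with $x\in X$ and $y\in Y$. A subspace $X$ is

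- *totally isotropic* if $\phi(X,X)=0$;
- *complete* if $\dim\phi(X,X)=\binom{\dim X}{2}$, the largest possible value.

**Theorem 1.** *Let $s,t\ge2$, and let $\phi:U\times U\to Z$ be an alternating bilinear map with*
$$\dim U\ \ge\ (s+t-1)\binom t2 .$$
*Then $U$ has a totally isotropic subspace of dimension $s$ or a complete subspace of dimension $t$.*

Since $(s+t-1)\binom t2\le st^3/2$, this contains the main theorem of Qiao [11, Theorems 1.1 and 4.1], which has the same conclusion under the hypothesis $\dim U\ge st^4$.

Qiao also states his theorem for a linear space $\mathcal A$ of alternating forms on $U$. To obtain that version, take a basis $f_1,\dots,f_k$ of $\mathcal A$ and put $\phi=(f_1,\dots,f_k)$. Given a basis $(x_i)$ of $X\le U$, consider the matrix $(f_a(x_i,x_j))$, with rows indexed by $a$ and columns by pairs $i<j$. Its row rank is $\dim\mathcal A|_X$, and its column rank is $\dim\phi(X,X)$. So $X$ is totally isotropic exactly when $\mathcal A|_X=0$, and complete exactly when $\mathcal A|_X$ consists of all alternating forms on $X$.

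### Previous work

Let $R_{\mathbb F}(s,t)$ be the least value of $\dim U$ that forces the conclusion of Theorem 1.

Qiao's proof that $R_{\mathbb F}(s,t)\le st^4$ builds on ideas of Sims [12] and Weaver [13]. It has four stages: passing to a subspace of large minimum degree, constructing a staircase family of matrices, normalising that family, and performing $\binom t2$ rounds of row and column operations. Qiao also deduced the lower bound $R_{\mathbb F}(s,t)=\Omega(st^2)$ from results of Ol'shanskii and of Buhler, Gupta and Harris [2].

The other proof I know of is due to Chen and Ye [4, Theorem 1.5 and Proposition 1.6]. They bound the dimensions of totally isotropic and complete subspaces in terms of the partition, geometric and analytic ranks of a tensor, treating finite and infinite fields separately. They then apply comparison theorems between these ranks. Using a theorem of Cohen and Moshkovitz [7], they obtain $R_{\mathbb F}(s,t)=\Theta(st^2)$ for perfect fields.

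Chen and Ye also prove Qiao's conjecture [11, Conjecture 5.5] that a Ramsey theorem holds for alternating $\ell$-linear maps. Their bounds are $O_\ell(s^{\ell-1}t^{\ell^2})$ over infinite fields and $O_\ell(s^{\ell-1}t^\ell\log(st))$ over finite fields. They obtain the optimal order $s^{\ell-1}t^\ell$ whenever partition rank is linearly bounded by geometric rank. Linear rank comparisons have since been proved for infinite perfect fields [5] and for finite fields [6].

### What is new

The main contribution is the proof of Theorem 1, given in full in Section 2. It needs no auxiliary lemmas, matrix normal forms, tensor ranks or genericity arguments, and it makes no distinction between fields.

Sections 3 and 4 give two by-products, neither of which is needed for Theorem 1.

- We have $R_{\mathbb F}(s,t)\le(s+3)\binom t2$ over every field. Over algebraically closed fields, $R_{\mathbb F}(s,t)\sim st^2/4$ as $s,t\to\infty$. The order $st^2$ was known for perfect fields [4]. To my knowledge, the explicit bound for all fields and the asymptotic constant are new.
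- The multilinear Ramsey theorem of Chen and Ye for alternating maps has an equally short proof, with an explicit bound independent of the field.

Two ingredients are classical. The dimension count for a maximal isotropic subspace is the standard greedy argument. Perturbing an object of maximal rank is a familiar idea from the study of matrix spaces of bounded rank (Flanders [9]) and of locally linearly dependent operators (Amitsur [1], Meshulam and Šemrl [10]).

## 2. Proof of Theorem 1

Put $m=\binom t2$. For any tuple $w=(w_1,\dots,w_t)\in U^t$, linearly independent or not, let
$$I(w)=\operatorname{span}\{\phi(w_i,w_j): i<j\}.$$
**Choose $w$ so that $\dim I(w)$ is as large as possible.** Write $I=I(w)$ and $W=\operatorname{span}\{w_1,\dots,w_t\}$, so that $I=\phi(W,W)$.

If $\dim I=m$, then $\binom{\dim W}2\ge\binom t2$, so $W$ is a complete subspace of dimension $t$. Assume therefore that $\dim I\le m-1$. Then there is a nontrivial relation
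$$\sum_{i<j}c_{ij}\,\phi(w_i,w_j)=0. \tag{1}$$
After renumbering the $w_i$ and scaling the relation, we may assume $c_{12}=1$.

Fix a linear projection $\pi$ of $Z$ onto $I$. Let $V\le U$ be maximal subject to
$$\pi\phi(V,\,V+W)=0. \tag{2}$$
We show that $\dim V\ge s$ and that $V$ is totally isotropic, which proves the theorem.

**$V$ is large.** If $u\in U$ satisfies $\pi\phi(u,V+W)=0$, then $V+\mathbb Fu$ also satisfies (2), because $\phi$ is alternating. Hence $u\in V$. The condition on $u$ consists of at most $(\dim V+t)(m-1)$ linear equations, so
$$\dim U\le\dim V+(\dim V+t)(m-1)<(\dim V+t)\,m .$$
As $\dim U\ge(s+t-1)m$, this gives $\dim V\ge s$.

**$V$ is totally isotropic.** For $x,y\in V$, put
$$w'=(w_1+x,\ w_2+y,\ w_3,\dots,w_t),\qquad P(x,y)=\sum_{i<j}c_{ij}\,\phi(w'_i,w'_j)\ \in I(w').$$
By (2), $\pi\phi(w'_i,w'_j)=\phi(w_i,w_j)$ for all $i<j$. So $\pi$ maps $I(w')$ onto $I$. Since $\dim I(w')\le\dim I$ by the choice of $w$, the map $\pi$ is injective on $I(w')$. But $\pi P(x,y)=0$ by (1). Hence $P(x,y)=0$ for all $x,y\in V$.

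The only summand of $P(x,y)$ that involves both $x$ and $y$ is $\phi(w_1+x,w_2+y)$. Bilinearity therefore gives
$$\phi(x,y)=P(x,y)-P(x,0)-P(0,y)+P(0,0), \tag{3}$$
and the right-hand side is zero. $\qquad\blacksquare$

## 3. The optimal order

Let $T_{\mathbb F}(s,k)$ be the least $n$ such that every alternating bilinear map on an $n$-dimensional space, with values in a space of dimension at most $k$, has a totally isotropic subspace of dimension $s$. This Turán-type quantity was studied in [2, 8].

For such a map, a maximal totally isotropic subspace $V$ contains every $u$ with $\phi(u,V)=0$. Thus $n\le(k+1)\dim V$, which shows that
$$T_{\mathbb F}(s,k)\le(s-1)(k+1)+1. \tag{4}$$

The perturbation in Section 2 changes at most $2t-3$ of the vectors $\phi(w_i,w_j)$. Using this, we show that the Ramsey and Turán quantities differ by less than $2t^2$.

**Theorem 2.** *Let $s,t\ge2$ and $m=\binom t2$. Over every field,*
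$$T_{\mathbb F}(s,m-1)\ \le\ R_{\mathbb F}(s,t)\ \le\ T_{\mathbb F}(s,m-1)+t(2t-3)\ \le\ (s+3)\binom t2 .$$

*Proof.* The first inequality holds because a map into a space of dimension less than $m$ has no complete subspace of dimension $t$. The last follows from (4) and $1+t(2t-3)\le4m$.

For the middle inequality, suppose that $\dim U\ge T_{\mathbb F}(s,m-1)+t(2t-3)$ and that there is no complete subspace of dimension $t$. Choose $w$, $I$, $c_{ij}$ and $\pi$ as in Section 2, and put
$$J=\operatorname{span}\{\phi(w_i,w_j):3\le i<j\le t\},\qquad U_0=\{u\in U:\ \pi\phi(u,w_i)\in J\text{ for all }i\}.$$
Since $\dim I/J\le2t-3$, the subspace $U_0$ has codimension at most $t(2t-3)$. So $\dim U_0\ge T_{\mathbb F}(s,m-1)$. As $\pi\phi$ takes values in $I$, there is an $s$-dimensional subspace $V\le U_0$ with $\pi\phi(V,V)=0$.

For $x,y\in V$, define $w'$ and $P(x,y)$ as before. This time
$$\pi\phi(w'_i,w'_j)\equiv\phi(w_i,w_j)\pmod J\qquad(i<j). \tag{5}$$
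Also $J\subseteq I(w')$, and $\pi$ fixes $J$ pointwise. So $\pi$ again maps $I(w')$ onto $I$, and is therefore injective on $I(w')$.

By (1) and (5), $\pi P(x,y)\in J\subseteq I(w')$. The vectors $P(x,y)$ and $\pi P(x,y)$ thus lie in $I(w')$ and have the same image under $\pi$, so they are equal. This holds for all $x,y\in V$, and identity (3) gives $\phi(x,y)=\pi\phi(x,y)=0$. $\qquad\blacksquare$

For algebraically closed $\mathbb F$ and $k\ge2$, it is known that
$$T_{\mathbb F}(s,k)=s+\left\lceil \frac{k(s-1)}2\right\rceil .$$
This is the theorem of Buhler, Gupta and Harris [2]; see Chen, Xu and Ye [3, Theorem 1.2(a)] for arbitrary characteristic. Substituting it into Theorem 2 gives the following corollary, the only result here whose proof uses an outside theorem.

**Corollary 3.** *If $\mathbb F$ is algebraically closed, $s\ge2$ and $t\ge3$, then*
$$R_{\mathbb F}(s,t)=\frac s2\binom t2+O(s+t^2),$$
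*with an absolute implied constant. In particular, $R_{\mathbb F}(s,t)\sim st^2/4$ when $s$ and $t$ both tend to infinity.*

## 4. Multilinear maps

Let $\phi:U^\ell\to Z$ be an alternating $\ell$-linear map. A subspace $X$ is *totally isotropic* if $\phi$ vanishes on $X^\ell$. It is *complete* if the values of $\phi$ on $X^\ell$ span a space of dimension $\binom{\dim X}\ell$.

**Theorem 4.** *Let $s,t\ge\ell\ge2$, and let $\phi:U^\ell\to Z$ be an alternating $\ell$-linear map over any field. If*
$$\dim U\ \ge\ s+\left(\binom t\ell-1\right)\binom{s+t-1}{\ell-1},$$
*then $U$ has a totally isotropic subspace of dimension $s$ or a complete subspace of dimension $t$.*

*Proof.* Put $m=\binom t\ell$. For $w\in U^t$ and $A=\{i_1<\dots<i_\ell\}\subseteq\{1,\dots,t\}$, write $\phi(w_A)=\phi(w_{i_1},\dots,w_{i_\ell})$. Let $I(w)$ be the span of these $m$ vectors. Choose $w$ so that $I=I(w)$ has maximum dimension, and let $W$ be the span of the $w_i$.

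If $\dim I=m$, then $\binom{\dim W}\ell\ge\binom t\ell$, so $W$ is complete of dimension $t$. Otherwise, after renumbering and scaling, there is a relation $\sum_Ac_A\phi(w_A)=0$ with $c_{\{1,\dots,\ell\}}=1$. Fix a projection $\pi$ of $Z$ onto $I$, and let $V\le U$ be maximal subject to
$$\pi\phi(V,\,V+W,\dots,V+W)=0. \tag{6}$$

Suppose that $\pi\phi(u,V+W,\dots,V+W)=0$. Then $V+\mathbb Fu$ satisfies (6). Indeed, in a multilinear expansion, the terms without $u$ vanish by (6), those containing $u$ once vanish by assumption, and the rest vanish because $\phi$ is alternating. Hence $u\in V$. Counting the linear equations imposed on $u$ gives
$$\dim U\le\dim V+(m-1)\binom{\dim V+t}{\ell-1},$$
which forces $\dim V\ge s$.

For $x_1,\dots,x_\ell\in V$, put
$$w'=(w_1+x_1,\dots,w_\ell+x_\ell,\ w_{\ell+1},\dots,w_t),\qquad P(x_1,\dots,x_\ell)=\sum_Ac_A\,\phi(w'_A).$$
By (6), $\pi\phi(w'_A)=\phi(w_A)$ for all $A$. So $\pi$ maps $I(w')$ onto $I$, and is injective on $I(w')$ by the choice of $w$. Since $\pi P=0$, it follows that $P$ vanishes on $V^\ell$.

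Every summand of $P$ with $A\ne\{1,\dots,\ell\}$ is independent of some $x_i$, and so cancels in the alternating sum below. By multilinearity, the remaining summand contributes $\phi(x_1,\dots,x_\ell)$. Therefore
$$\phi(x_1,\dots,x_\ell)=\sum_{\varepsilon\in\{0,1\}^\ell}(-1)^{\ell-\varepsilon_1-\dots-\varepsilon_\ell}\,P(\varepsilon_1x_1,\dots,\varepsilon_\ell x_\ell)=0,$$
and $V$ is totally isotropic. $\qquad\blacksquare$

For fixed $\ell$ and $s\ge t>\ell$, this bound has order $s^{\ell-1}t^\ell$, matching the lower bound in [4, Proposition 1.6]. When $s$ is much smaller than $t$, it is weaker than the bounds available over perfect fields from [4, 5, 6].
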